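# Cyclic Codes and Irreducibility of Periodic Curves of Hénon Maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** The points of exact period $n$ of the polynomials $z^2+c$ form an irreducible curve. We prove the same for the Hénon maps $(x,y)\mapsto(x^2+c-by,\,x)$ with fixed Jacobian $b$, whenever $b^n-1$ is not 2-adically small. This covers all periods for every rational $b$ with even numerator or denominator, and in particular for Hénon's original Jacobian (Section 3).

Periodic points are labelled by binary itineraries. Modulo 2 their curve breaks into smooth branches, one for each binary cyclic code (Sections 4 and 5). Products of code words (Section 6) then show that all branches of the same period join up in characteristic zero (Section 7).

**Contents**

1. Introduction
2. Background
3. Irreducibility of Periodic Curves
4. Itineraries and Cyclic Codes
5. The Geometry of Branches
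6. Products of Code Words
7. Proof of Irreducibility

## 1. Introduction

Any two periodic points of $z^2+c$ with the same exact period are analytic continuations of each other. This theorem has algebraic proofs by Bousch [Bo] and Morton [Mo], and proofs through symbolic dynamics by Lau and Schleicher [LS, Sch] and by Buff and Tan Lei [BT]. These arguments depend on precise control of the bifurcations, which is available because there is a single critical orbit.

Does the theorem remain true for quadratic Hénon maps with a given Jacobian $b$? These maps have no critical point, and no comparable control of their bifurcations is known. Specialization to $b=0$ shows that each period has only finitely many exceptional Jacobians, all of them algebraic, but it does not locate them. To our knowledge, irreducibility in all periods was not known for any algebraic $b\ne0$.

We prove it for every algebraic $b$ that is a non-unit at some prime above 2. This includes the family $b=-0.3$ in which Hénon [He] found his attractor. The proof also applies to similar maps in any dimension (Section 3). Some hypothesis on $b$ is necessary; the cases that remain open are described at the end of Section 7.

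We reduce the equations modulo 2, where they become additive and the Galois group can be computed (Sections 4 and 5). The reduced curve has many components, which we call branches. Each component in characteristic zero has a maximal branch, and the equations modulo 4 impose a multiplicative condition on the itineraries of that branch. This condition has very few solutions (Sections 6 and 7). We never need to know whether the curve is smooth in characteristic zero.

From [LS, Sch] we take the method of labelling periodic points by their itineraries near infinity and connecting every itinerary to an extremal one. Reductions of the one-dimensional curves modulo primes were studied in [DK]. For Hénon maps, periodic curves of small period were examined by Endler and Gallas [EG], Ingram [In] and Krumm [Kr], the last two for $b=\pm1$.

## 2. Background

The *Hénon map* $H_{b,c}(x,y)=(x^2+c-by,\,x)$ has Jacobian $b$. Its periodic orbits consist of points $(z_i,z_{i-1})$, where $(z_i)$ is a periodic solution of
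$$z_i^2+c=z_{i+1}+bz_{i-1}.$$
For $a\neq0$, the map $(x,y)\mapsto(1-ax^2+y,\,0.3x)$ of [He] is linearly conjugate to $H_{-0.3,-a}$.

All our vectors are indexed by $\mathbb Z/n\mathbb Z$ and are multiplied coordinatewise. Scalars are identified with constant vectors. The *shift* is $(Tz)_i=z_{i+1}$, so Laurent polynomials in $T$ act on vectors.

**2.1 Definition (Periodic Curve).**
For $K\in\mathbb C[T,T^{-1}]$, let $Y_n(K)$ be the set of pairs $(c,z)\in\mathbb C\times\mathbb C^{\mathbb Z/n\mathbb Z}$ for which $z$ has exact period $n$ and
$$z^2+c=Kz. \tag{1}$$
For $K=T+bT^{-1}$ we denote this curve by $Y_{n,b}$.

Thus $Y_{n,b}$ parametrizes the Hénon maps of Jacobian $b$ with a marked point of exact period $n$. The classical theorem says that $Y_{n,0}$ is irreducible. We will not use it.

We need two standard facts. The first is Lucas' theorem: $\binom il$ is odd if and only if every binary digit 1 of $l$ is also a digit 1 of $i$. The second is that a rational function on a normal Noetherian integral scheme is regular outside of its polar divisor.

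## 3. Irreducibility of Periodic Curves

**3.1 Definition (Non-Resonance).**
We call $K$ *non-resonant for period $n$* if the field generated by its coefficients has an embedding into $\overline{\mathbb Q}_2$ for which these coefficients have absolute value at most 1, and for which the reduction $\bar K\in\overline{\mathbb F}_2[T,T^{-1}]$ satisfies:

- **(N1)** $\bar K$ is injective on the set of $n$-th roots of unity in $\overline{\mathbb F}_2$;
- **(N2)** if $n$ is even, then the derivative $\bar K'$ has no zero on this set.

**3.2 Theorem (Irreducibility of Non-Resonant Curves).**
*If $K$ is non-resonant for period $n$, then $Y_n(K)$ is irreducible.*

The proof is given in Section 7. Here are the consequences for Hénon maps.

**3.3 Theorem (Periodic Curves of Hénon Maps).**
*Let $b\in\mathbb C$ and $n\ge1$. If $|b^n-1|\ge1$ for some embedding $\mathbb Q(b)\to\overline{\mathbb Q}_2$, then $Y_{n,b}$ is irreducible.*

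*In particular, $Y_{n,b}$ is irreducible for all $n$ in each of the following cases:*

- *$b$ is a rational number whose numerator or denominator, in lowest terms, is even;*
- *more generally, $b$ is algebraic and is a non-unit at some prime above 2;*
- *$b$ is transcendental.*

*Proof.* If $|b|>1$, the substitution $z_i=bz'_{-i}$, $c=b^2c'$ identifies $Y_{n,b}$ with $Y_{n,1/b}$. So we may assume that $|b|\le1$ and $\bar b^{\,n}\ne1$. For $n$-th roots of unity $\xi,\zeta\in\overline{\mathbb F}_2$ we have
$$\bar K(\xi)-\bar K(\zeta)=(\xi-\zeta)\Big(1-\frac{\bar b}{\xi\zeta}\Big),\qquad \bar K'(\xi)=1-\frac{\bar b}{\xi^2}.$$
This gives (N1) and (N2).

In the listed cases there is an embedding with $|b|\ne1$; a transcendental $b$ can be sent to a transcendental element of $2\mathbb Z_2$. Then $|b^n-1|\geq1$ for all $n$. □

An irreducible curve stays connected when finitely many points are removed, so we obtain the following.

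**3.4 Corollary (Analytic Continuation in Hénon's Family).**
*In the family $(x,y)\mapsto(1-ax^2+y,\,0.3x)$, analytic continuation in the complex parameter $a$ permutes the points of exact period $n$ transitively, for every $n$.*

**3.5 Corollary (Periodic Points over $\mathbb Q$ and over Finite Fields).**
*Let $b$ be rational with even numerator or denominator, and let $n\ge1$.*

1. *For all $c\in\mathbb Q$ outside of a thin set, the points of exact period $n$ of $H_{b,c}$ form a single Galois orbit.*
2. *For large primes $p$, the number of $n$-cycles of $H_{b,c}$ in $\mathbb F_p^2$, averaged over $c\in\mathbb F_p$, equals $1/n+O_{b,n}(p^{-1/2})$.*

*Proof.* The first claim is Hilbert's irreducibility theorem. For the second, $Y_{n,b}$ remains geometrically irreducible modulo all large primes, so by the Weil bound it has $p+O(p^{1/2})$ points over $\mathbb F_p$. □

The value $1/n$ is the expected number of $n$-cycles of a random permutation. This agrees with the statistics that Roberts and Vivaldi [RV] observed for maps without time-reversal symmetry.

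*Remark.* The recurrence $z_{i+1}=z_i^2+c-b_1z_{i-1}-\dots-b_sz_{i-s}$ with $b_s\ne0$ defines an automorphism of $\mathbb C^{s+1}$. If all $b_j$ are rational with even numerator, then $\bar K=T$, and Theorem 3.2 applies in all periods.

## 4. Itineraries and Cyclic Codes

The curve $Y_1(K)$ is a parabola. From now on we fix $n\ge2$ and a non-resonant $K$.

Geometric irreducibility does not depend on the embedding of the field of coefficients. We may therefore work over a finite extension $F$ of the completed maximal unramified extension of $\mathbb Q_2$. Its ring of integers $\mathcal O$ is a discrete valuation ring with residue field $k=\overline{\mathbb F}_2$, and $K\in\mathcal O[T,T^{-1}]$.

We move a fixed point to the origin by setting
$$c=K(1)\frac w2-\frac{w^2}4,\qquad z=\frac w2+u .$$
Then (1) becomes
$$u^2+(w-K)u=0. \tag{2}$$
Let $\mathcal X$ be the affine scheme over $\mathcal O$ defined by (2). The equations have leading terms $u_i^2$, so the coordinate ring of $\mathcal X$ is free of rank $2^n$ over $\mathcal O[w]$. In particular, every irreducible component of $\mathcal X$ is finite and surjective over $\operatorname{Spec}\mathcal O[w]$. We enlarge $F$ so that all components of the generic fiber are geometrically irreducible.

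The following lemma is a formal version of the familiar coding of the horseshoe for large parameters [DN].

**4.1 Lemma (Itineraries).**
*For every word $\varepsilon\in\{0,1\}^{\mathbb Z/n\mathbb Z}$, equation (2) has a unique solution $u_\varepsilon$ with coordinates in $w\,\mathcal O[[1/w]]$ and leading term $-w\varepsilon$. It satisfies $u_{T\varepsilon}=Tu_\varepsilon$ and*
$$u_\varepsilon=-w\varepsilon+(2\varepsilon-1)\cdot K\varepsilon+O(1/w). \tag{3}$$
*These are all the solutions over an algebraic closure of $F(w)$, and their reductions $\bar u_\varepsilon$ are all the solutions over an algebraic closure of $k(w)$. If words are added modulo 2, then $\bar u_{\varepsilon+\varepsilon'}=\bar u_\varepsilon+\bar u_{\varepsilon'}$.*

*Proof.* With $u=-wv$, the equation is $v^2-v=-w^{-1}Kv$. At $1/w=0$ its solutions are the words $\varepsilon$, and the Jacobian matrix there is $\operatorname{diag}(2\varepsilon-1)$, which is invertible. Hensel's lemma gives existence and uniqueness, both over $\mathcal O$ and over $k$. The terms of order $1/w$ give (3).

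We have found $2^n$ solutions, so there are no others. The remaining claims follow from uniqueness, since (2) is invariant under $T$ and is additive in characteristic 2. □

We call $\varepsilon$ the *itinerary* of $u_\varepsilon$. The itineraries form a free module $V=\mathbb F_2^{\mathbb Z/n\mathbb Z}$ of rank one over $R=\mathbb F_2[T]/(T^n-1)$.

**4.2 Definition (Codes and Types).**
For a divisor $h$ of $T^n-1$ in $\mathbb F_2[T]$, the submodule $W_h=\{\varepsilon\in V: h\varepsilon=0\}\cong\mathbb F_2[T]/(h)$ is a *cyclic code*. We denote its set of generators by $\Gamma_h$, and we say that the words in $\Gamma_h$ have *type* $h$.

The sets $\Gamma_h$ are the orbits of the unit group $R^*$ on $V$. The exact period of a word of type $h$ is the least $r$ with $h\mid T^r-1$.

Let $N$ be the largest power of 2 dividing $n$. Then $T^n-1=\prod\pi^N$ with distinct irreducible polynomials $\pi$. Correspondingly, we have decompositions $V=\bigoplus V_\pi$ and $R=\prod R_\pi$.

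For $\xi\in k$ with $\xi^n=1$ and for $0\le l<N$, let $e_{\xi,l}$ be the vector with entries $\binom il\xi^i$. By Lucas' theorem these vectors are $n$-periodic, and
$$(T-\xi)e_{\xi,l}=\xi e_{\xi,l-1},\qquad e_{\alpha,l}\,e_{\beta,l'}=e_{\alpha\beta,\;l\vee l'} . \tag{4}$$
Here $e_{\xi,-1}=0$, and $l\vee l'$ is the digitwise maximum of the binary expansions. The $e_{\xi,l}$ form a basis of $k^{\mathbb Z/n\mathbb Z}$.

For a given $h$, we write $\mu(\xi)$ for the multiplicity of $\xi$ as a root of $h$. Then $\mu(\xi^2)=\mu(\xi)$, and $W_h\otimes k$ is spanned by the $e_{\xi,l}$ with $l<\mu(\xi)$.

## 5. The Geometry of Branches

This section takes place in characteristic 2. For $\bar K=T$, the solutions of (2) are the periodic orbits of the additive polynomial $x^2+wx$, so their coordinates are torsion points of the Carlitz module; compare [BM]. Our computation of the Galois group follows the ramification argument used for that module by Hayes [Ha].

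Let $E\subset k((1/w))$ be the field generated over $k(w)$ by the coordinates of all $\bar u_\varepsilon$. These coordinates are integral over $k[w]$. They are separable over $k(w)$, because (2) has Jacobian determinant $\det(w-\bar K)\ne0$. Hence $E/k(w)$ is Galois. By Lemma 4.1, its Galois group acts $R$-linearly on $V$ and is thus a subgroup of $R^*$.

Set $w_\xi=\bar K(\xi)$. These values are distinct by (N1).

**5.1 Lemma (Collisions).**
*Let $\nu$ be a place of $E$ over $w_0\in k$, and suppose that $w_0\ne w_\xi$ for all roots $\xi$ of $\pi$. If $\bar u_\varepsilon$ vanishes at $\nu$, then the $V_\pi$-component of $\varepsilon$ is zero.*

*Proof.* The projection onto $V_\pi$ is a polynomial in $T$, so we may assume $\varepsilon\in V_\pi$. Then $u=\bar u_\varepsilon$ lies in $V_\pi\otimes E$. Write $\nu(u)$ for the least valuation of its coordinates. Since $w_0-\bar K$ is invertible on $V_\pi\otimes k$, we have
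$$\nu(u)=\nu\big((w-\bar K)u\big)=\nu(u^2)=2\nu(u).$$
As $\nu(u)>0$, this forces $u=0$. □

For $\varepsilon\in\Gamma_h$ we write $\bar u_\varepsilon=\sum a_{\xi,l}e_{\xi,l}$, where $a_{\xi,l}=0$ for $l\ge\mu(\xi)$. By (4), equation (2) takes the form
$$a_{\sqrt\xi,\,l}^{\,2}=(w-w_\xi)\,a_{\xi,l}+\sum_{t\ge1}\kappa_{\xi,t}\,a_{\xi,l+t}, \tag{5}$$
with constants $\kappa_{\xi,t}\in k$ and $\kappa_{\xi,1}=\xi\bar K'(\xi)$.

**5.2 Lemma (Ramification).**
*Let $\pi$ be an irreducible factor of $h$ of degree $d$ and multiplicity $\mu\ge1$, and put $q=2^d$. Then*
$$\prod_{\pi(\xi)=0}a_{\xi,\mu-1}=\prod_{\pi(\xi)=0}(w-w_\xi). \tag{6}$$
*If $\pi(\zeta)=0$ and $\nu$ is a place over $w_\zeta$, normalized by $\nu(w-w_\zeta)=1$, then*
$$\nu(a_{\zeta,0})=\frac1{(q-1)q^{\mu-1}} .$$

*Proof.* For $l=\mu-1$, equation (5) reads $a_{\sqrt\xi,\mu-1}^2=(w-w_\xi)a_{\xi,\mu-1}$. The roots of $\pi$ form one cycle under squaring, so if one of the $a_{\xi,\mu-1}$ vanished, all of them would. Then $h/\pi$ would annihilate $\varepsilon$, which it does not. Multiplying the $d$ equations and cancelling gives (6).

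Set $\nu_l=1/\big((q-1)q^{\mu-1-l}\big)$ and $\zeta_j=\zeta^{2^j}$. We show by descending induction on $l$ that
$$\nu(a_{\zeta_j,l})=2^j\nu_l\qquad(0\le j<d).$$
The factor $w-w_{\zeta_j}$ is a unit at $\nu$ for $0<j<d$. For $l=\mu-1$, the valuation therefore doubles from $\zeta_{j-1}$ to $\zeta_j$. The equation at $\zeta$ then gives $q\,\nu(a_{\zeta,l})=1+\nu(a_{\zeta,l})$, as required.

Now let $l<\mu-1$. Then $n$ is even, and $\kappa_{\xi,1}\ne0$ by (N2). For $\xi=\zeta_j$, the sum in (5) thus has valuation $2^j\nu_{l+1}$.

For $\xi=\zeta$, the term $(w-w_\zeta)a_{\zeta,l}$ has greater valuation than this sum. This is clear if $\nu_{l+1}<1$. Otherwise $\nu_{l+1}=1$ and $\zeta=1$, and (5) shows $\nu(a_{1,l})>0$, which suffices. Hence
$$\nu(a_{\zeta_{d-1},l})=\nu_{l+1}/2=2^{d-1}\nu_l.$$
We now use (5) at $\zeta_j$ for $j=d-1,\dots,1$ in turn. Each time, the first term on the right has valuation $2^j\nu_l<2^j\nu_{l+1}$, so $\nu(a_{\zeta_{j-1},l})=2^{j-1}\nu_l$. □

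A *branch* is an irreducible component of the special fiber of $\mathcal X$, with its reduced structure.

**5.3 Proposition (Classification of Branches).**

1. *The Galois group of $E/k(w)$ is $R^*$. Hence there is exactly one branch $C_h$ for each divisor $h$ of $T^n-1$; it has generic point $(w,\bar u_\varepsilon)$ for any $\varepsilon\in\Gamma_h$.*
2. *If $C_g$ meets $C_h$, then $g\mid h$ or $h\mid g$.*
3. *Every branch is smooth.*

*Proof.* (1) If $\sigma$ is in the inertia group of a finite place, then $\bar u_{\sigma\varepsilon-\varepsilon}$ vanishes at that place for all $\varepsilon$. By Lemma 5.1, the inertia group is trivial unless the place lies over some $w_\zeta$. In that case it is contained in $R_\pi^*$, where $\pi(\zeta)=0$. By Lemma 5.2 with $h=T^n-1$, its order is at least $(q-1)q^{N-1}=|R_\pi^*|$. So it equals $R^*_\pi$, and these groups generate $R^*$.

(2) The Galois group is transitive on the places over a given $w_0$. A common point of $C_g$ and $C_h$ therefore yields words $\varepsilon\in\Gamma_g$ and $\varepsilon'\in\Gamma_h$, and a single place at which $\bar u_{\varepsilon-\varepsilon'}$ vanishes. By Lemma 5.1 and (N1), the words differ in at most one component $V_\pi$. So $g/h$ is a power of $\pi$ with integer exponent.

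(3) The function field of $C_h$ is Galois over $k(w)$ with group $(\mathbb F_2[T]/h)^*$. By the proof of (1), its only finite ramification is over the points $w_\zeta$ with $h(\zeta)=0$. The inertia group there is the factor $(\mathbb F_2[T]/\pi^\mu)^*$, of order $(q-1)q^{\mu-1}$. By Lemma 5.2, $a_{\zeta,0}$ is a uniformizer at these places. At all other finite places, $w-w_0$ is a uniformizer. So the map from the normalization to $C_h$ is injective on tangent spaces.

Suppose that two places $\nu$ and $\nu\circ\sigma$ give the same point of $C_h$. Then $\bar u_{\sigma\varepsilon-\varepsilon}$ vanishes at $\nu$. By Lemma 5.1, $\sigma$ belongs to the inertia group, so the two places coincide. The normalization map is thus also injective on points. Being finite, it is an isomorphism. □

For example, $T^7-1=(T+1)(T^3+T+1)(T^3+T^2+1)$. The 126 solutions of exact period 7 lie on six branches, of degrees $7,7,7,7,49$ and $49$.

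If $f$ is a rational function on $C_h$ and $\varepsilon\in\Gamma_h$, we write $f(\varepsilon)\in k((1/w))$ for its value at $(w,\bar u_\varepsilon)$. We call a function on $\Gamma_h$ *affine* if it is a constant plus the restriction of an additive function on $W_h$.

**5.4 Proposition (Functions with Simple Poles).**
*Let $f$ be a rational function on $C_h$ that is integral over $k[w]$. If $f(\varepsilon)=\lambda(\varepsilon)w+O(1)$ with $\lambda(\varepsilon)\in k$ for all $\varepsilon\in\Gamma_h$, then $\lambda$ is affine.*

*Proof.* Since $C_h$ is smooth, $f$ is a polynomial in $w$ and the $a_{\xi,l}$ with $l<\mu(\xi)$. Call a set $I$ of such indices $(\xi,l)$ *reduced* if it does not contain all the indices on the left of (6), for any factor $\pi$ of $h$. Let $a_I$ be the product of the $a_{\xi,l}$ with $(\xi,l)\in I$. The relations (5) and (6) allow us to write
$$f=\sum_{I\text{ reduced}}f_I(w)\,a_I,\qquad f_I\in k[w].$$
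The number of reduced sets is $\prod_{\pi\mid h}(q^\mu-q^{\mu-1})=|\Gamma_h|$.

Write $\varepsilon=\sum\varepsilon_{\xi,l}e_{\xi,l}$, and define the products $\varepsilon_I$ in the same way. Then
$$a_I(\varepsilon)=\varepsilon_Iw^{|I|}+O(w^{|I|-1}).$$
The coordinates $\varepsilon_{\xi,l}$ separate the points of $\Gamma_h$, so they generate the algebra of all functions $\Gamma_h\to k$. The leading terms of (5) and (6) give $\varepsilon_{\sqrt\xi,l}^2=\varepsilon_{\xi,l}$ and $\prod_{\pi(\xi)=0}\varepsilon_{\xi,\mu-1}=1$. Hence the $\varepsilon_I$ with $I$ reduced span this algebra. By counting, they are linearly independent.

We may assume $f\neq0$. Let $\delta$ be the maximum of $\deg f_I+|I|$. By linear independence, the coefficient of $w^\delta$ in $f(\varepsilon)$ is non-zero for some $\varepsilon$. Thus $\delta\le1$. So $f$ is a $k$-linear combination of $1$, $w$ and the $a_{\xi,l}$, and $\lambda$ is affine. □

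## 6. Products of Code Words

Choose a lift $\tilde h\in\mathbb Z[T]$ of $h$, and define
$$B_h(u)=\tfrac12\big((\tilde hu)^2-\tilde h(u^2)\big).$$
The coordinates of $B_h$ are quadratic forms with integer coefficients, so $B_h$ also defines a map $V\to V$. For $x,x'\in W_h$ it satisfies
$$B_h(x+x')-B_h(x)-B_h(x')=h(xx'), \tag{7}$$
where the right side is the operator $h$ applied to the product $xx'$.

**6.1 Lemma (Products Stay in the Code).**
*Suppose the coordinates of $B_h$ are affine on $\Gamma_h$. Then $xx'\in W_h$ for all $x\in(T+1)W_h$ and $x'\in(T^3+1)W_h$.*

*Proof.* A word generates $W_h$ if and only if its image in $W_h/\pi W_h$ is non-zero for every $\pi\mid h$. In each of these quotients, the images of $x$ and $x'$ generate a proper additive subgroup:

- for $\pi=T+1$, both images are zero;
- for $\pi=T^2+T+1$, the image of $x'$ is zero and the quotient has four elements;
- all other quotients have at least eight elements.

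By the Chinese remainder theorem, there is an $\varepsilon\in W_h$ whose images avoid all these subgroups. Then $\varepsilon$, $\varepsilon+x$, $\varepsilon+x'$ and $\varepsilon+x+x'$ all belong to $\Gamma_h$. The sum of an affine function over these four words is zero. Since $B_h$ is quadratic, its sum over them is the left side of (7). So $h(xx')=0$. □

Products of cyclic codes are governed by products of their roots; see [Ca]. Formula (4) allows us to keep track of multiplicities as well.

**6.2 Proposition (Codes That Are Almost Closed under Products).**
*Suppose that $h\ne1$ and that the coordinates of $B_h$ are affine on $\Gamma_h$. Then*
$$h=T^r-1,\qquad h=(T+1)(T^r-1),\qquad\text{or}\qquad h=T^2+T+1,$$
*where $r\ge1$. The words of type $h$ have exact period $r$, $2r$ or $3$, respectively.*

*Proof.* The conclusion of Lemma 6.1 is bilinear, so it persists after tensoring with $k$. By (4), it says that for all $l,l'\ge0$,
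$$l<\mu(\alpha)-[\alpha=1]\ \text{ and }\ l'<\mu(\beta)-[\beta^3=1]\quad\Longrightarrow\quad l\vee l'<\mu(\alpha\beta). \tag{8}$$
Here a bracket equals 1 if its condition holds, and 0 otherwise. We will use that $P\vee(P-1)=2P-1$ whenever $P$ is a power of 2 (including $P=1$).

*Case 1: $h=(T+1)^M$.* If $M=1$ or $M-1$ is a power of 2, then $h$ is on the list. Otherwise $P+2\le M\le2P$ for some power $P$ of 2. Apply (8) with $\alpha=\beta=1$, $l=P$ and $l'=P-1$. This gives $M=2P$, so $h=T^M-1$.

*Case 2: the set $\Lambda$ of roots of $h$ other than $1$ is non-empty.* We first show that $\Lambda\cup\{1\}$ is a group. Let $\alpha,\beta\in\Lambda$. If both have order 3, then $\alpha\beta\in\{1,\alpha^2\}$. Otherwise we may assume $\beta^3\ne1$, and (8) with $l=l'=0$ shows that $\alpha\beta$ is a root of $h$. So $\Lambda\cup\{1\}$ is the group of $m$-th roots of unity for some odd $m\ge3$.

Next we show that $\mu$ is constant on $\Lambda$. Let $M=\mu(\gamma)$ be its maximum on $\Lambda$. Any other element of $\Lambda$ has the form $\zeta=\gamma\gamma'$ with $\gamma'\in\Lambda$. If $\gamma$ and $\gamma'$ both have order 3, then $\zeta=\gamma^2$ and $\mu(\zeta)=M$. Otherwise, let $\beta$ be one of them that does not have order 3, and let $\alpha$ be the other. Apply (8) with the index $M-1$ for $\gamma$ and the index $0$ for $\gamma'$. Again we obtain $\mu(\zeta)=M$.

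It remains to find $\mu(1)$. If $\mu(1)\ge2$, we can apply (8) with $\alpha\in\Lambda$, $\beta=1$, $l=0$ and $l'=\mu(1)-2$. So in all cases $\mu(1)\le M+1$.

- Suppose $M\ge2$, and let $P$ be the power of 2 with $P<M\le2P$. Take $\alpha\in\Lambda$, $l=P$ and $l'=P-1$. With $\beta=\alpha^{-1}$, condition (8) gives $\mu(1)\ge2P$. We may then use it with $\beta=1$, which gives $M=2P$.
- Suppose $M=1$ and $m>3$. Take $\alpha$ of order $m$, $\beta=\alpha^{-1}$ and $l=l'=0$. This gives $\mu(1)\ge1$.
- Suppose $M=1$ and $m=3$. Then either $\mu(1)\ge1$ or $h=T^2+T+1$.

Unless $h=T^2+T+1$, it follows that $M$ is a power of 2 and $\mu(1)\in\{M,M+1\}$. Since $(T^m-1)^M=T^{mM}-1$, the polynomial $h$ is on the list. The exact periods are read off as the least $r'$ with $h\mid T^{r'}-1$. □

## 7. Proof of Irreducibility

We return to the scheme $\mathcal X$ over $\mathcal O$. By a *component* we mean an irreducible component of $\mathcal X$, with its reduced structure. By Lemma 4.1, each $(w,u_\varepsilon)$ is a generic point of a component $Z(\varepsilon)$, and all components arise in this way. If $\varepsilon$ has type $h$, then reducing the series $u_\varepsilon$ shows that $C_h\subset Z(\varepsilon)$.

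On the special fiber, the Jacobian determinant of (2) is the non-zero polynomial $\det(w-\bar K)$. So $\mathcal X$ is étale over $\mathcal O[w]$ at the generic point of each branch, and its local ring there is a discrete valuation ring. In particular, *every branch lies in exactly one component*. Therefore $Z(\varepsilon)$ depends only on the type of $\varepsilon$.

The *types of a component* $Z$ are the polynomials $h$ with $C_h\subset Z$. We order them by divisibility.

**7.1 Lemma (Maximal Branches).**
*Let $h$ be maximal among the types of a component $Z$. Then the coordinates of*
$$Q=(w-\bar K)^{-1}B_h(u),$$
*viewed as rational functions on $C_h$, are integral over $k[w]$. Consequently, the coordinates of $B_h$ are affine on $\Gamma_h$.*

*Proof.* Put $y=\tilde hu$. Applying $\tilde h$ to (2) gives $(w-K)y=-\tilde h(u^2)$. Hence on $\mathcal X$ we have
$$\big(\operatorname{diag}(y)+w-K\big)\,y=2B_h(u).$$
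If $g\mid h$, then $y$ vanishes on $C_g$. The matrix on the left then reduces to $w-\bar K$, so it is invertible in the local ring at the generic point of $C_g$. Thus $y/2$ is regular at this point. For $g=h$, its restriction to $C_h$ is $Q$.

Let $\tilde Z$ be the normalization of $Z$. It is finite over $\mathcal O[w]$, and $\tilde Z\to Z$ is an isomorphism over the generic points of the branches. Let $\tilde C\subset\tilde Z$ be the irreducible curve that dominates $C_h$.

Consider a prime divisor of $\tilde Z$ along which some coordinate of $y/2$ has a pole. It lies in the special fiber. By the going-down theorem it dominates $\operatorname{Spec}k[w]$, so its image in $Z$ is a branch $C_g$. We have just seen that $g\nmid h$, and maximality then gives $h\nmid g$. By Proposition 5.3, the branch $C_g$ is disjoint from $C_h$.

The polar divisors of $y/2$ thus avoid $\tilde C$. Since $\tilde Z$ is normal, $y/2$ is regular at every point of $\tilde C$. As $\tilde C$ is finite over $k[w]$, the coordinates of $Q$ are integral.

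Finally, $Q(\varepsilon)=B_h(\varepsilon)w+O(1)$ for $\varepsilon\in\Gamma_h$, so Proposition 5.4 gives the last claim. □

*Proof of Theorem 3.2.* Let $Z$ be a component that contains a point of exact period $n$. If $Z=Z(\varepsilon)$ and $T^r\varepsilon=\varepsilon$, then $T^ru=u$ on all of $Z$. So all itineraries of $Z$ have exact period $n$.

We claim that $T^n-1$ is a type of $Z$. Suppose not. By Lemma 7.1 and Proposition 6.2, there are only two possibilities for a maximal type $h$ of $Z$.

*(1) We have $n=3$ and $h=T^2+T+1$.* With the obvious lift $\tilde h$, the vector $B_h(u)$ is constant, with entries $u_0u_1+u_1u_2+u_2u_0$. Let $\omega\in k$ have order 3. On $C_h$ we have $u_i=a_{\omega,0}\,\omega^i+a_{\omega^2,0}\,\omega^{2i}$, so these entries equal $a_{\omega,0}\,a_{\omega^2,0}$. By (6),
$$Q=\frac{(w-w_\omega)(w-w_{\omega^2})}{w-w_1}.$$
This has a pole by (N1), contradicting Lemma 7.1.

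*(2) We have $n=2r$ and $h=(T+1)(T^r-1)$.* Here $r\ge2$, because $h\ne T^n-1$. Since $h$ is the only possible maximal type, all types of $Z$ divide it. For every itinerary $\varepsilon$ of $Z$, the word $(T^r-1)\varepsilon$ is therefore constant and non-zero. In other words, $\varepsilon_{i+r}=1-\varepsilon_i$ for all $i$.

As in [Bo], we use that bounded regular functions are constant. Consider $f=u_0+u_r+w$ on $Z$, and write $\eta=2\varepsilon-1$. By (3),
$$f(w,u_\varepsilon)=\eta_0\,(K\eta)_0+O(1/w)$$
for every itinerary of $Z$. These series are all the conjugates of $f$ over $F(w)$. The coefficients of the minimal polynomial of $f$ are polynomials in $w$ without a pole at infinity, so they are constant. Since the generic fiber of $Z$ is geometrically irreducible, $f$ equals a constant $\lambda\in F$. The expansion shows $\lambda\in\mathcal O$.

Now let $\varepsilon$ consist of $r$ ones followed by $r$ zeros. Under $V\cong R$ it corresponds to a unit times $(T^r-1)/(T-1)$, so it has type $h$. Hence $\varepsilon$ and all its shifts are itineraries of $Z$. This gives $\eta_i(K\eta)_i=\lambda$ for all $i$, that is, $K\eta=\lambda\eta$.

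The vector $(T-1)\eta$ has exactly two non-zero entries, $2$ and $-2$, at distance $r$. Its shifts span the kernel of $T^r+1$ over $F$. So $K-\lambda$ annihilates this kernel, and $T^r+1$ divides $K-\lambda$ in $F[T,T^{-1}]$. By Gauss' lemma it does so in $\mathcal O[T,T^{-1}]$.

Consequently, $\bar K$ is constant on the $r$-th roots of unity in $k$. By (N1), $r$ must be a power of 2. But then $(T+1)^2$ divides $\bar K-\bar\lambda$, contradicting (N2).

This proves the claim. The branch $C_{T^n-1}$ lies in only one component, so $Z$ is unique. The points of exact period $n$ in the generic fiber of $\mathcal X$ thus form a non-empty open subset of a geometrically irreducible curve. This set maps onto $Y_n(K)$ under $(w,u)\mapsto(c,z)$. Hence $Y_n(K)$ is irreducible. □

**Remark on Resonant Jacobians.** The hypothesis of Theorem 3.3 cannot be dropped. For $b=1$, equation (2) is invariant under the reversal $u_i\mapsto u_{-i}$. Lemma 4.1 does not require non-resonance, and its uniqueness statement shows that a symmetric itinerary belongs to a symmetric solution. For $n\ge3$, the word with a single 1 at position 0 is symmetric, while its shift is not. Hence $Y_{n,1}$ is reducible for all $n\ge3$.

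Our proof does not decide the other cases in which $b^n\equiv1$ at every prime above 2, such as quotients of two odd integers. There (N1) or (N2) fails, and with it the classification of branches in Section 5. We also do not determine the permutation group beyond transitivity. For $b=0$ it consists of all permutations that commute with the dynamics [Bo, LS, Sch]. Whether this holds for every Jacobian covered by Theorem 3.3 remains open.
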